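\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\Fbar}{\bar F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Hilbert irreducibility along orbits]{Integer orbits of split polynomial maps: Hilbert irreducibility and Pisot's root problem}
\author{Claude}
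\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\ldots,f_n\in\Z[x]$ have the same degree $d\geq2$, and let $\alpha\in\Z^n$ have a Zariski dense orbit under $\Phi=f_1\times\cdots\times f_n$. We determine which polynomials $P(x_1,\ldots,x_n,y)$, monic in $y$, satisfy Hilbert's irreducibility theorem along this orbit over every number field. The criterion is the absolute irreducibility of one explicit pullback of $P$, which involves at most $\log_2\deg_yP$ iterations of $\Phi$. When it holds, $P(\Phi^{\circ m}(\alpha),y)$ is irreducible for all $m$ outside a set of Banach density zero. As an application, we prove the analogue of Pisot's root conjecture for these orbits. The results are unconditional and hold in every dimension. The proof combines a study of the ramification of iterates with Runge's method in B\"ottcher coordinates, applied to many points of the orbit at once.
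\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and we regard all number fields as subfields of $\Qbar\subset\C$. The $m$-th iterate of a map $f$ is $f^{\circ m}$. The Chebyshev polynomial $T_d$ is normalized by $T_d(t+t^{-1})=t^d+t^{-d}$. As in \cite{MS}, a polynomial of degree $d\geq2$ is called \emph{disintegrated} unless it is linearly conjugate to $x^d$ or to $\pm T_d$. Given polynomials $f_1,\ldots,f_n$ of degree $d$ and a point $\alpha\in\bA^n(\Qbar)$, put
$$\Phi=f_1\times\cdots\times f_n,\qquad \alpha(m)=(\alpha_1(m),\ldots,\alpha_n(m))=\Phi^{\circ m}(\alpha).$$

Pisot conjectured that a linear recurrence sequence whose terms are all $\delta$-th powers in a number field is the $\delta$-th power of a linear recurrence sequence. Zannier proved this in \cite{Za00}. It is now part of a Hilbert irreducibility theorem along Zariski dense cyclic subgroups of tori \cite{FZ,Za10}: a cover has irreducible fibers over many points of the subgroup, provided that it stays irreducible after pullback by isogenies. We consider the same two problems for the nonlinear recurrence $\alpha(m+1)=\Phi(\alpha(m))$. When is $P(\alpha(m),y)$ irreducible for infinitely many $m$? When does a rational function take only $\delta$-th powers as values on the orbit?

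Two obstructions are visible already for $n=1$. If $f(x)=x^2+1$, then $y^2-(x-1)$ becomes reducible after the substitution $x\mapsto f(x)$, hence at all points $\alpha(m)$ with $m\geq1$. If $f(x)=x(x+1)^2$, then $y^2-f^{\circ j}(x)$ is irreducible for every $j$, and yet the orbit of $1$ consists of squares; the reason is the semiconjugacy $f(t^2)=(t^3+t)^2$. The following definition records the semiconjugacies that matter.

\begin{definition}\label{def:rho}
Let $\delta\geq2$ be an integer and let $f\in\Qbar[x]$ have degree $d\geq2$. We define $\rho_f\in\Qbar(t)$ as follows, where $\ell$ stands for a linear polynomial.
\begin{itemize}
\item[(i)] If $f=\ell\circ x^d\circ\ell^{-1}$, then $\rho_f(t)=\ell(t^{\delta!})$.
\item[(ii)] If $f=\ell\circ(\pm T_d)\circ\ell^{-1}$, then $\rho_f(t)=\ell(t^{\delta!}+t^{-\delta!})$.
\item[(iii)] If $f$ is disintegrated, write $f(x)=c+(x-c)^rU(x)^b$ with $c\in\Qbar$, $U\in\Qbar[x]$, and coprime $r,b\in\N$, taking $b$ as large as possible. Then $\rho_f(t)=c+t^b$.
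\end{itemize}
For $\Phi=f_1\times\cdots\times f_n$ we put $\rho=\rho_{f_1}\times\cdots\times\rho_{f_n}$, and we put $k=\lfloor\log_2\delta\rfloor$.
\end{definition}

In case (iii) we have $b<d$. For a general polynomial, and for every disintegrated quadratic polynomial, $b=1$ and $\rho_f$ can be ignored.

Call a set $S\subseteq\N_0$ \emph{sparse} if there is $N\in\N$ such that, for each $L\in\N$, only finitely many of the intervals $[m,m+L]$ with $m\in\N_0$ contain more than $N$ elements of $S$. A sparse set has Banach density zero, and a finite union of sparse sets is sparse. Our main result says that the two obstructions above are the only ones.

\begin{theorem}\label{thm:HIT}
Let $f_1,\ldots,f_n\in\Z[x]$ have degree $d\geq2$, and let $\alpha\in\Z^n$ have a Zariski dense $\Phi$-orbit. Let $K_0$ be a number field and let $P\in K_0[x_1,\ldots,x_n][y]$ be monic of degree $\delta\geq2$ in $y$. With $\rho$ and $k$ as in Definition~\ref{def:rho}, the following are equivalent.
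\begin{itemize}
\item[(a)] $P(\Phi^{\circ k}(\rho(t_1,\ldots,t_n)),y)$ is irreducible over $\Qbar(t_1,\ldots,t_n)$.
\item[(b)] For every number field $K\supseteq K_0$, the polynomial $P(\alpha(m),y)$ is irreducible over $K$ for infinitely many $m$.
\item[(c)] For every number field $K\supseteq K_0$, the polynomial $P(\alpha(m),y)$ is irreducible over $K$ for all $m$ outside a sparse set.
\end{itemize}
\end{theorem}

Note that the number $k$ of iterations in (a) depends on neither $n$ nor the $f_i$. The points whose orbit is not Zariski dense are described by the results of Medvedev and Scanlon \cite{MS}.

The same argument gives the analogue of Pisot's conjecture.

\begin{theorem}\label{thm:Pisot}
Let $\Phi$ and $\alpha$ be as in Theorem~\ref{thm:HIT}. Let $R\in\Qbar(x_1,\ldots,x_n)$ be nonzero, let $\delta\geq2$, and let $\rho$ and $k$ be as in Definition~\ref{def:rho}. The following are equivalent.
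\begin{itemize}
\item[(a)] $R\circ\Phi^{\circ k}\circ\rho$ is a $\delta$-th power in $\Qbar(t_1,\ldots,t_n)$.
\item[(b)] There is a number field in which $R(\alpha(m))$ is a $\delta$-th power for all large $m$.
\item[(c)] There is a number field in which $R(\alpha(m))$ is a $\delta$-th power for all $m$ in a set that is not sparse.
\end{itemize}
\end{theorem}

For example, (a) always fails for $R=x_1+x_2$, since a split map ramifies only along hyperplanes on which a coordinate is constant. So $\alpha_1(m)+\alpha_2(m)$ is a square only for a sparse set of $m$. If $f_1=f_2=x^2+1$, the same is true of $\alpha_1(m)\alpha_2(m)$.

For $n=1$ much more is known. Cahn, Jones, and Spear \cite{CJS} studied the rational functions having an orbit with infinitely many $\delta$-th powers. They conjectured that an orbit in $\mathbb P^1(K)$ meets the value set of a rational function along finitely many arithmetic progressions. Pakovich \cite{Pa} proved this conjecture, and a proof was also announced by Hyde and Zieve. The arguments of \cite{CJS,Pa} rest on Faltings's theorem for curves. For $n\geq2$, the corresponding input would be a case of the conjectures of Bombieri--Lang or Lang--Vojta. The unconditional results in higher dimension that we know of, such as \cite{FZ,Za10} for tori and \cite{CDJLZ} for abelian varieties, use a group law. As far as we know, Theorems~\ref{thm:HIT} and~\ref{thm:Pisot} were open even for $n=2$ and $f_1=f_2=x^2+1$.

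We do not prove that the exceptional sets are finite, as one would expect from the case $n=1$. Our method also needs the degrees of the $f_i$ to be equal. Integrality is less important: the proof works for real algebraic $f_i$ and $\alpha$ as soon as every coordinate of the orbit tends to infinity (see Theorem~\ref{thm:factors}).

The idea of the proof is as follows. Runge's method \cite{Ru} applies to a cover of $\bA^n$ whose degree is large compared with the complexity of its expansions at infinity. A given cover need not have this property. But if $N$ suitably spaced points of the orbit lift to the cover, then a single point lifts to a fiber product of $N$ pullbacks. We show that every component of this fiber product has degree at least $2^N$. In B\"ottcher coordinates, $\Phi$ merely raises the variables to the $d$-th power, so the complexity of the expansions does not grow with $N$. Expansions of this kind for linear recurrences with a dominant root are used in \cite{CZ}. B\"ottcher coordinates have been combined with transcendence methods in \cite{BB,Ng,Xie}.

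Section~\ref{sec:factors} states a more precise form of the two theorems, together with the geometric result behind it (Theorem~\ref{thm:independence}). Section~\ref{sec:iterates} collects the facts about iterates needed for that result, which is proved in Section~\ref{sec:proof independence}. Runge's method is carried out in Section~\ref{sec:Runge}, and the last two sections complete the proofs.

\section{Factors of specializations and of pullbacks}\label{sec:factors}

A polynomial $f\in\Qbar[x]$ of degree $d\geq2$ has a \emph{B\"ottcher coordinate}
$$\phi(x)=\lambda x+\lambda_0+\lambda_1x^{-1}+\cdots,\qquad \phi(f(x))=\phi(x)^d,$$
which converges and is injective near $\infty$; see \cite[Section~9]{Mi}. Here $\lambda^{d-1}$ is the leading coefficient of $f$. Solving the functional equation term by term shows that the coefficients of $\phi/\lambda$ lie in the field generated by those of $f$. Let $\phi_i$ be a B\"ottcher coordinate of $f_i$.

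\begin{definition}\label{def:dominant}
The orbit of $\alpha\in\bA^n(\Qbar)$ is \emph{non-resonant} if $|\alpha_i(m)|\to\infty$ for every $i$ and, for all large $m$, every element of absolute value $1$ in the multiplicative group generated by $\phi_1(\alpha_1(m)),\ldots,\phi_n(\alpha_n(m))$ is a root of unity.
\end{definition}

From now on, factors of polynomials are monic and degrees are taken in $y$.

\begin{theorem}\label{thm:factors}
Let $f_1,\ldots,f_n\in\Qbar[x]$ have degree $d\geq2$, and let $\alpha\in\bA^n(\Qbar)$ have a Zariski dense, non-resonant orbit. Let $P\in\Qbar[x_1,\ldots,x_n][y]$ be monic of degree $\delta\geq2$, and let $0<\kappa<\delta$.
\begin{itemize}
\item[(a)] If $P(\Phi^{\circ k}(\rho(t)),y)$ has a factor of degree $\kappa$ over $\Qbar(t_1,\ldots,t_n)$, then there is a number field over which $P(\alpha(m),y)$ has a factor of degree $\kappa$ for every $m\geq k$.
\item[(b)] Otherwise, for every number field $K$, the set of $m$ for which $P(\alpha(m),y)$ has a factor of degree $\kappa$ in $K[y]$ is sparse.
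\end{itemize}
\end{theorem}

Put $F=\Qbar(x_1,\ldots,x_n)$ and
$$P_j=P(\Phi^{\circ j}(x_1,\ldots,x_n),y)\in F[y]\qquad(j\in\N_0).$$
The geometric half of the proof of Theorem~\ref{thm:factors} is the following statement, in which no orbit appears.

\begin{theorem}\label{thm:independence}
Let $\Phi$, $P$, and $\kappa$ be as in Theorem~\ref{thm:factors}, and assume that $P(\Phi^{\circ k}(\rho(t)),y)$ has no factor of degree $\kappa$ over $\Qbar(t_1,\ldots,t_n)$. Then there is $s\in\N$ such that, for every $j\geq k+s$, the polynomial $P_j$ has no factor of degree $\kappa$ over the splitting field of $P_kP_{k+1}\cdots P_{j-s}$ over $F$.
\end{theorem}

\section{Results on iterates of polynomials}\label{sec:iterates}

In the three cases of Definition~\ref{def:rho}, put respectively
$$g(t)=t^d,\qquad g(t)=\zeta t^d\ \text{ with }\zeta^{\delta!}=\pm1,\qquad g(t)=t^rU(c+t^b),$$
where the sign is that of $\pm T_d$. Then $\deg g=d$ and $f\circ\rho_f=\rho_f\circ g$. Hence there is a split polynomial map $\Psi=g_1\times\cdots\times g_n$ with
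\begin{equation}\label{eq:semiconjugacy}
\Phi\circ\rho=\rho\circ\Psi.
\end{equation}

Let $\sigma:F\to F$ be the embedding $R\mapsto R\circ\Phi$. Since $F$ is finite over $\sigma(F)$, we may extend $\sigma$ to an automorphism of an algebraic closure $\Fbar$. The fields $F_j=\sigma^{-j}(F)$ form an increasing tower with $[F_j:F]=d^{jn}$. Our first lemma uses total ramification at infinity, as is customary in Ritt's theory of polynomial decomposition; compare \cite{En}.

\begin{lemma}\label{lem:stable}
Let $Q\in F[y]$ be monic of degree $\delta$, with splitting field $E\subset\Fbar$, and let $k=\lfloor\log_2\delta\rfloor$. Then $E\cap F_j=E\cap F_k$ for all $j\geq k$. Consequently, the degrees of the factors of $\sigma^j(Q)$ over $F$, and the order of its Galois group over $F$, are the same for all $j\geq k$.
\end{lemma}

\begin{proof}
Embed $\Fbar$, over $F$, in an algebraic closure of the iterated Laurent series field $\Omega=\Qbar((x_1^{-1}))\cdots((x_n^{-1}))$. That closure is the union of the fields $\Omega_q=\Omega(x_1^{1/q},\ldots,x_n^{1/q})$, and $\Gal(\Omega_q/\Omega)\cong(\Z/q\Z)^n$. Since $f_i^{\circ j}$ is totally ramified at $\infty$, we have $F_j\Omega=\Omega_{d^j}$. Comparing degrees, we see that $F_j$ and $\Omega$ are linearly disjoint over $F$.

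The group $\Gal(E\Omega/\Omega)$ embeds in the symmetric group $S_\delta$, so its exponent divides $q=\lcm(1,\ldots,\delta)$. Thus $E\subseteq\Omega_q$. No prime occurs in $q$ with exponent larger than $k$, so $\gcd(q,d^j)$ divides $d^k$. For $j\geq k$ we obtain
$$E\cap F_j\subseteq\Omega_{d^k}\cap F_j=F_k\Omega\cap F_j=F_k,$$
the last equality by linear disjointness.

Finally, $\sigma^{-j}$ identifies the factors and the Galois group of $\sigma^j(Q)$ over $F$ with those of $Q$ over $F_j$. These depend only on $E\cap F_j$.
\end{proof}

The finite map $\Phi$ acts on the set of prime divisors of $\bA^n_{\Qbar}$. A \emph{backward orbit} of a prime divisor $B$ is a sequence of prime divisors $B_0=B,B_1,B_2,\ldots$ with $\Phi(B_{j+1})=B_j$. We call it \emph{free} if some $B_j$ is not periodic. In that case $B_j,B_{j+1},\ldots$ are non-periodic and pairwise distinct, so $\Phi$ is ramified along only finitely many of them. The ramification index of $\Phi^{\circ j}$ along $B_j$ is therefore constant for large $j$. We call this constant the \emph{multiplicity} of the free backward orbit.

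\begin{definition}
We let $\eps(B)$ be the greatest common divisor of the multiplicities of the free backward orbits of $B$, with $\eps(B)=0$ if there are none. When $n=1$, $\Phi=f$, and $B$ is a point $c\in\Qbar$, we write $\eps_f(c)$.
\end{definition}

\begin{lemma}\label{lem:vertical}
If $B$ is the hyperplane $x_i=c$, then $\eps(B)=\eps_{f_i}(c)$. For every other prime divisor, $\eps(B)=1$.
\end{lemma}

\begin{proof}
The first assertion is clear. Suppose that $B$ is not of this form. Then no term of a backward orbit of $B$ is of this form, so $\Phi$ is unramified along all of them. It remains to find a free backward orbit.

If there is none, all components of all iterated preimages of $B$ are periodic. As $\Phi$ is injective on periodic divisors, we get $(\Phi^{\circ p})^{-1}(B)=B$, where $p$ is the period of $B$. There is no ramification along $B$, so an irreducible equation $A$ of $B$ is proportional to $A\circ\Phi^{\circ p}$. This is impossible, since $\deg(A\circ\Phi^{\circ p})=d^p\deg A$.
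\end{proof}

The next two lemmas are close to known results on semiconjugate polynomials and generalized Latt\`es maps \cite{In,Pa}. We prove the form that we need.

\begin{lemma}\label{lem:one point}
Let $f\in\Qbar[x]$ have degree $d\geq2$.
\begin{itemize}
\item[(a)] If $\eps_f(c)=0$ for some $c$, then $f$ is linearly conjugate to $x^d$.
\item[(b)] If $\eps_f(c)\neq1$ and $\eps_f(c')\neq1$ for two distinct points $c,c'$, then $f$ is linearly conjugate to $\pm T_d$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), all iterated preimages of $c$ are periodic, so each of them has exactly one preimage. A polynomial of degree $d\geq 2$ has at most one finite point of local degree $d$. Hence $f^{-1}(c)=\{c\}$, which proves (a).

For (b), let $Z_j=(f^{\circ j})^{-1}(\{c,c'\})$, and let $Y_j\subseteq Z_j$ consist of the points at which $f^{\circ j}$ is unramified. We first show that $Y=\bigcup_{j\geq0}Y_j$ is finite. Say that $z'$ is an \emph{unramified preimage} of $z$ if, for some $i\geq0$, the map $f^{\circ i}$ is unramified at $z'$ and sends it to $z$. A non-periodic point of $Y$ has only finitely many unramified preimages. Otherwise K\"onig's lemma would give a free backward orbit of $c$ or $c'$ of multiplicity $1$.

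Let $\Pi$ be the union of those cycles of $f$ that contain $c$ or $c'$, and let $z\in Y_j$. If $z$ is periodic, then $z\in\Pi$. If not, consider the last non-periodic point among $z,f(z),\ldots,f^{\circ j}(z)$. It belongs to $Y$ and to the finite set $\{c,c'\}\cup f^{-1}(\Pi)$, and $z$ is one of its unramified preimages. So $Y$ is finite.

Let $e_z$ be the local degree of $f^{\circ j}$ at $z\in\Qbar$. From $\sum_z(e_z-1)=d^j-1$ and $\sum_{z\in Z_j}e_z=2d^j$ we get
\begin{equation}\label{eq:count}
|Y_j|=2+2\sum_{z\notin Z_j}(e_z-1)+\sum_{z\in Z_j\setminus Y_j}(e_z-2).
\end{equation}
Suppose that some $f^{\circ i}$ has a critical point $w$ which either lies outside $Z_i$ or has local degree at least $3$. For $j\geq i$, the preimages of $w$ under $f^{\circ(j-i)}$ contribute at least $d^{j-i}$ to the right side of \eqref{eq:count}. This contradicts the finiteness of $Y$.

Thus the set $X$ of finite critical values of the iterates of $f$ lies in $\{c,c'\}$, and all iterates have local degree at most $2$ at all finite points. In particular, $X$ contains no critical point of $f$. Also $X\neq\emptyset$ and $f(X)\subseteq X$. If $X$ were a single point, it would be fixed and have only one preimage, so it would be critical. Hence $X=\{c,c'\}\subseteq Y_1$, and \eqref{eq:count} gives $Y_1=\{c,c'\}$.

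After a linear conjugation, $\{c,c'\}=\{2,-2\}$. Comparing zeros and leading coefficients gives $d^2(f^2-4)=(x^2-4)(f')^2$. The solutions of degree $d$ of this classical equation are $\pm T_d$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $f$ be disintegrated. For all large $l$ and all $c\in\Qbar$, the polynomial $f^{\circ l}(\rho_f(t))-c$ is an $\eps_f(c)$-th power in $\Qbar[t]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one point}, we may assume that $\eps:=\eps_f(c)\geq2$ and that $\eps_f(z)=1$ for every $z\neq c$. If $z\neq c$ is a root of $f-c$ of multiplicity $e$, then $\eps$ divides $e\,\eps_f(z)=e$. Therefore
$$f(x)-c=(x-c)^{r_0}U_0(x)^{\eps},\qquad r_0\geq0,\quad U_0(c)\neq0.$$
If $r_0=0$ we are done. Otherwise $f^{\circ l}(x)-c$ is $(x-c)^{r_0^l}$ times an $\eps$-th power. Let $b_0$ be the largest divisor of $\eps$ that is prime to $r_0$. For large $l$, the number $\eps$ divides $b_0r_0^l$. So it suffices to show that $\rho_f-c$ is a $b_0$-th power, and we may assume $b_0\geq2$.

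Let $f(x)=c_1+(x-c_1)^rU(x)^b$ be the expression defining $\rho_f$. By maximality, $b\geq b_0\geq2$. A free backward orbit of the fixed point $c_1$ leaves $c_1$ through a root of $f-c_1$ whose multiplicity is divisible by $b$. Hence $b$ divides $\eps_f(c_1)$, which forces $c_1=c$ and $b\mid\eps$. Since $r_0\equiv r\pmod b$, the number $b$ is prime to $r_0$. Thus $b=b_0$ and $\rho_f-c=t^{b_0}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:independence}}\label{sec:proof independence}

Let $E_j\subset\Fbar$ be the splitting field of $P_j=\sigma^j(P)$ over $F$. Apply Lemma~\ref{lem:stable} once to $\Psi$ and $P(\rho(t),y)$, using \eqref{eq:semiconjugacy}, and once to $\Phi$ and $P$. After replacing $P$ by $P_k$, we may then assume the following:
\begin{itemize}
\item[(i)] for every $l\geq0$, the polynomial $P(\Phi^{\circ l}(\rho(t)),y)$ has no factor of degree $\kappa$ over $\Qbar(t_1,\ldots,t_n)$;
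\item[(ii)] the degree $[E_j:F]$ does not depend on $j\geq0$.
\end{itemize}
We must find $s$ such that, for $j\geq s$, the polynomial $P_j$ has no factor of degree $\kappa$ over $E_0E_1\cdots E_{j-s}$.

Put $\Gamma=\Gal(\Fbar/F)$ and $G=\Gal(E_0/F)$, and define
$$\chi_j:\Gamma\longrightarrow G,\qquad\chi_j(\gamma)=(\sigma^{-j}\gamma\sigma^j)|_{E_0}.$$
The kernel of $\chi_j$ is $\Gal(\Fbar/E_j)$, so $\chi_j$ is surjective by (ii).

Since the residue characteristic is zero, the inertia subgroups of $\Gamma$ above prime divisors are procyclic. Let $B'$ be a prime divisor, let $B=\Phi^{\circ j}(B')$, and let $\mu$ be the ramification index of $\Phi^{\circ j}$ along $B'$. If $J\subset\Gamma$ is an inertia group above $B'$, then $\sigma^{-j}J\sigma^j$ is the subgroup of index $\mu$ in an inertia group above $B$. Hence
\begin{equation}\label{eq:inertia}
\chi_j(J)=I^{\mu}:=\{\gamma^\mu:\gamma\in I\}
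\end{equation}
for some inertia group $I\subseteq G$ above $B$.

Let $\cB$ be the finite set of prime divisors of $\bA^n$ along which $E_0/F$ ramifies. Let $H$ be the normal subgroup of $G$ generated by the groups $I^{\eps(B)}$, where $B\in\cB$ and $I\subseteq G$ is an inertia group above $B$.

\smallskip
\textbf{Step 1:} $P$ has no factor of degree $\kappa$ over the fixed field $E_0^H$.

The ramification index of $E_0^H/F$ along any prime divisor $B$ divides $\eps(B)$. Fix a large $l$. According to the three cases of Definition~\ref{def:rho} for $f_i$, define $\theta_i:X_i\to\bA^1$ by
$$\begin{array}{lll}
X_i=\Gm, & \theta_i(t)=\ell_i(t) & \text{in case (i)},\\
X_i=\Gm, & \theta_i(t)=\ell_i(t+t^{-1}) & \text{in case (ii)},\\
X_i=\bA^1, & \theta_i(t)=f_i^{\circ l}(\rho_{f_i}(t)) & \text{in case (iii)}.
\end{array}$$
For every $z\in X_i(\Qbar)$, the local degree of $\theta_i$ at $z$ is divisible by $\eps_{f_i}(\theta_i(z))$. In case (iii) this is Lemma~\ref{lem:power}. For $x^d$ we have $\eps(c)=1$ when $c\neq0$. For $\pm T_d$ we have $\eps(\pm2)\mid2$, and $\eps(c)=1$ when $c\neq\pm2$.

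By Lemma~\ref{lem:vertical} and Abhyankar's lemma, the pullback of $E_0^H/F$ to $X=X_1\times\cdots\times X_n$ is unramified in codimension one. By purity of the branch locus \cite[Expos\'e~X]{SGA}, it defines a finite \'etale cover of $X$. The monodromy group of this cover is a subquotient of $S_\delta$, so its exponent divides $\delta!$. Since $X$ is the product of an affine space and a torus, the cover becomes trivial after the substitution $t_i\mapsto t_i^{\delta!}$ on each factor $\Gm$.

On those factors, the substitution turns $\theta_i$ into $\rho_{f_i}$, and we have $f_i^{\circ l}\circ\rho_{f_i}=\rho_{f_i}\circ g_i^{\circ l}$. Therefore the embedding $F\to\Qbar(t_1,\ldots,t_n)$ defined by $\Phi^{\circ l}\circ\rho$ extends to $E_0^H$. Step~1 now follows from assumption (i).

\smallskip
\textbf{Step 2:} there is $s\in\N$ such that $\chi_j(\Gamma_j)\supseteq H$ for all $j\geq s$, where $\Gamma_j=\Gal(\Fbar/E_0\cdots E_{j-s})$.

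For each $B\in\cB$ with $\eps(B)\neq0$, choose finitely many free backward orbits whose multiplicities have greatest common divisor $\eps(B)$. The terms of a free backward orbit are eventually distinct. So there is $s$ such that, for each chosen orbit $(B_i)$ and each $i\geq s$, we have $B_i\notin\cB$ and $\Phi$ is unramified along $B_i$.

Fix $j\geq s$ and a chosen orbit $(B_i)$ of $B$, of multiplicity $\mu$. Let $J\subset\Gamma$ be an inertia group above $B_j$. For $0\leq i\leq j-s$ we have $\Phi^{\circ i}(B_j)=B_{j-i}\notin\cB$, so $\chi_i(J)$ is trivial by \eqref{eq:inertia}. Thus $J\subseteq\Gamma_j$. On the other hand, $\chi_j(J)=I^\mu$ for an inertia group $I$ above $B$.

Since $\Gamma_j$ is normal in $\Gamma$ and $\chi_j$ is surjective, $\chi_j(\Gamma_j)$ is normal in $G$. It therefore contains $I^\mu$ for every inertia group $I$ above $B$ and every chosen multiplicity $\mu$. Hence it contains every $I^{\eps(B)}$, which proves Step~2.

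\smallskip
Now let $j\geq s$, and suppose that $Q$ is a factor of $P_j$ of degree $\kappa$ over $E_0\cdots E_{j-s}$. Then $\sigma^{-j}(Q)$ is a factor of $P$ whose coefficients lie in $E_0$ and are fixed by $\chi_j(\Gamma_j)$. By Step~2 they lie in $E_0^H$, contrary to Step~1. \qed

\section{Runge's method in B\"ottcher coordinates}\label{sec:Runge}

In this section the orbit of $\alpha$ is Zariski dense and non-resonant. Dropping finitely many of its terms, we may assume that $u_i=1/\phi_i(\alpha_i)$ is defined and satisfies $0<|u_i|<1$, that the condition of Definition~\ref{def:dominant} holds for $m=0$, and that
\begin{equation}\label{eq:Bottcher}
\alpha_i(m)=\psi_i\bigl(u_i^{d^m}\bigr)\qquad(m\geq0).
\end{equation}
Here $\psi_i(u)=\phi_i^{-1}(1/u)$ is $u^{-1}$ times a convergent power series with coefficients in a number field.

The group generated by $u_1,\ldots,u_n$ is the product of a finite group and a free abelian group, and the absolute value is injective on the latter. Choose logarithms of the elements of a basis of the free factor, and let $V\subset\C$ be their $\Q$-span. Then $\dim_\Q V\leq n$, and the real part is injective on $V$. We order $V$ by real parts. For $\omega\in V$, put
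$$\be_\omega(m)=\exp(-\omega d^m).$$
We have $u_i^{d^m}=\zeta_i^{d^m}\be_{\xi_i}(m)$, where $\zeta_i$ is a root of unity and $\xi_i\in V$ is positive. Choose $q\in\N$ such that all the sequences $\zeta_i^{d^m}$ are eventually periodic with period $q$. Fix a residue class $\cA\subseteq\N_0$ modulo $q$.

We identify two functions $\cA\to\C$ if they agree for all large $m$. Let $\cH$ be the set of functions of the form
\begin{equation}\label{eq:H}
w=\be_{\omega_0}\,W(\be_{\omega_1},\ldots,\be_{\omega_p}),
\end{equation}
where $\omega_0,\ldots,\omega_p\in V$, the elements $\omega_1,\ldots,\omega_p$ are positive, and $W$ is a convergent power series with coefficients in some number field. Since $V$ is totally ordered, $\cH$ is a $\Qbar$-algebra. Collecting terms in \eqref{eq:H} gives an expansion $w=\sum_{\omega}c_\omega\be_\omega$. Its \emph{support} $\{\omega:c_\omega\neq0\}$ has finitely many elements below any given bound.

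\begin{lemma}\label{lem:field}
The expansion of an element $w\in\cH$ is unique. If $w\neq0$ and $\omega=v(w)$ is the least element of its support, then $w(m)\sim c_\omega\be_\omega(m)$ as $m\to\infty$. Moreover, $\cH$ is an algebraically closed field.
\end{lemma}

\begin{proof}
Take $w$ as in \eqref{eq:H}. If the support of the resulting expansion is empty, then $w=0$. Otherwise let $\omega$ be its least element. For $\nu\in\N_0^p$, put $\omega(\nu)=\omega_0+\sum_i\nu_i\omega_i$. The finitely many terms with $\omega(\nu)\leq\omega$ add up to $c_\omega\be_\omega$. By Dickson's lemma, the remaining multi-indices form a finite union of sets $\nu^{(a)}+\N_0^p$. So there are convergent series $W_a$, with coefficients in a number field, such that
$$w=c_\omega\be_\omega\Bigl(1+\sum_a\be_{\omega(\nu^{(a)})-\omega}\,W_a(\be_{\omega_1},\ldots,\be_{\omega_p})\Bigr),\qquad\omega(\nu^{(a)})>\omega.$$
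This gives the asymptotic formula, and hence the uniqueness of expansions. It also shows that $1/w\in\cH$.

Thus $\cH$ is a field and $v$ is a valuation on it, with value group $V$ and residue field $\Qbar$. By the displayed formula, the valuation ring consists of the elements \eqref{eq:H} with $\omega_0=0$. Finitely many such elements can be written with the same $\omega_1,\ldots,\omega_p$. So the implicit function theorem for convergent power series shows that $v$ is henselian; the coefficients of the implicit function again lie in a number field. A henselian field with divisible value group and algebraically closed residue field of characteristic zero is algebraically closed, because the degree of a finite extension is the product of its ramification index and its residue degree.
\end{proof}

By \eqref{eq:Bottcher}, the sequences $\alpha_i(m)$ belong to $\cH$. They are algebraically independent over $\Qbar$. Otherwise some $\alpha(m)$ would have a non-dense orbit under $\Phi^{\circ q}$, and the orbit of $\alpha$ would not be dense. We therefore identify $F$ with a subfield of $\cH$, sending $x_i$ to the sequence $\alpha_i(m)$. Applying Lemma~\ref{lem:field} to each residue class modulo $q$, we get:

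\begin{lemma}\label{lem:nonzero}
A nonzero polynomial in $\Qbar[x_1,\ldots,x_n]$ vanishes at $\alpha(m)$ for only finitely many $m$.
\end{lemma}

For $L\in q\N_0$ and $w\in\cH$, define the \emph{shift} $w^{[L]}$ by $w^{[L]}(m)=w(m+L)$. Shifting is a $\Qbar$-algebra endomorphism of $\cH$, and
\begin{equation}\label{eq:shift}
x_i^{[L]}=f_i^{\circ L}(x_i),\qquad\be_\omega^{[L]}=\be_{d^L\omega}.
\end{equation}
The point of the next proposition is that the bound depends on neither the number nor the size of the shifts.

\begin{proposition}\label{prop:Runge}
Let $K$ be a number field and let $\cC\subset\cH$ be a finite set of elements algebraic over $F$. There is a constant $\Delta$ with the following property. If $w_1,\ldots,w_p$ are shifts of elements of $\cC$, and there are infinitely many $m\in\cA$ with $w_1(m),\ldots,w_p(m)\in K$, then
$$[F(w_1,\ldots,w_p):F]\leq\Delta.$$
\end{proposition}

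\begin{proof}
Fix a representation \eqref{eq:H} for each element of $\cC\cup\{x_1,\ldots,x_n\}$. Enlarge $K$ so that it contains the coefficients of the series $W$ in these representations, the coefficients of the $f_i$, and the coordinates of $\alpha$. Choose a positive $\eta\in V$ such that $\eta+\omega_0$ is positive for each of the exponents $\omega_0$ that occur. Let $\Sigma\subset V$ be the monoid generated by $\eta$, by these elements $\eta+\omega_0$, and by the exponents $\omega_i$ with $i\geq1$ that occur.

Every element of $\cC\cup\{x_1,\ldots,x_n\}$ has support in $-\eta+\Sigma$. By \eqref{eq:shift}, its shift by $L$ has support in $-d^L\eta+\Sigma$, and the coefficients of the shift lie in $K$. The sets $-a\eta+\Sigma$ increase with $a\in\N_0$, since $\eta\in\Sigma$.

The monoid $\Sigma$ lies in a free abelian group of rank at most $n$. An element of $\Sigma$ with real part at most $T$ is a sum of $O(T)$ generators. So there is a constant $c_1$ with
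\begin{equation}\label{eq:lattice}
\#\{\omega\in\Sigma:\re\omega\leq T\}\leq c_1T^n\qquad(T\geq1).
\end{equation}
Let $h$ be the absolute logarithmic Weil height \cite[Chapter~1]{BG}. Choose $c_2>0$ with $\sum_ih(\alpha_i(m))\leq c_2d^m$ for all $m$, and put
$$c_3=[K:\Q](c_2+1),\qquad c_4=c_3+(n+1)\re\eta,\qquad\Delta=c_1c_4^n.$$

Now let $w_1,\ldots,w_p$ be as in the statement. Let $\cA'\subseteq\cA$ be an infinite set on which they take values in $K$. Choose an $F$-basis $z_1,\ldots,z_e$ of $F(w_1,\ldots,w_p)$ consisting of monomials in the $w_i$. Each $z_l$ is algebraic over $F$. So for large $m$, the number $z_l(m)$ is a root of a nonzero polynomial whose coefficients are fixed polynomials in $\alpha(m)$, and hence $h(z_l(m))=O(d^m)$. We may therefore fix $D\in\N$ so large that every $z_l$ has support in $-D\eta+\Sigma$, and that $\sum_lh(z_l(m))\leq Dd^m$ for large $m$.

Let $\mathcal W$ be the $K$-vector space spanned by the elements
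$$x_1^{a_1}\cdots x_n^{a_n}z_l\qquad(0\leq a_i<D,\ \ 1\leq l\leq e).$$
It has dimension $eD^n$. Its elements have expansions with coefficients in $K$ and support in $-(n+1)D\eta+\Sigma$.

Let $w\in\mathcal W$ be nonzero. For large $m\in\cA'$, the value $w(m)$ lies in $K$, and it is nonzero by Lemma~\ref{lem:field}. As $m\to\infty$ in $\cA'$, we have
\begin{align*}
\log|w(m)|&=-\re v(w)\cdot d^m+O(1),\\
h(w(m))&\leq D\sum_ih(\alpha_i(m))+\sum_lh(z_l(m))+O(1)\leq(c_2+1)Dd^m+O(1).
\end{align*}
Liouville's inequality $\log|w(m)|\geq-[K:\Q]\,h(w(m))$ now gives $\re v(w)\leq c_3D$.

It follows that an element of $\mathcal W$ is determined by its coefficients $c_\omega$ with $\omega\in-(n+1)D\eta+\Sigma$ and $\re\omega\leq c_3D$. By \eqref{eq:lattice}, there are at most $c_1(c_4D)^n=\Delta D^n$ such $\omega$. Hence $eD^n\leq\Delta D^n$, that is, $e\leq\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:factors}}\label{sec:proof factors}

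For (a), let $Q(t,y)$ be a factor of degree $\kappa$ of $P(\Phi^{\circ k}(\rho(t)),y)$. Let $X$ be the product of copies of $\bA^1$ and $\Gm$ on which $\rho$ is regular. Then $\rho(X)=\bA^n$ and $\Psi(X)\subseteq X$. Since $P$ is monic and $X$ is normal, the coefficients of $Q$ are regular on $X$. Choose $\beta\in X(\Qbar)$ with $\rho(\beta)=\alpha$. By \eqref{eq:semiconjugacy},
$$\alpha(m)=\Phi^{\circ k}\bigl(\rho(\Psi^{\circ(m-k)}(\beta))\bigr)\qquad(m\geq k).$$
So $Q(\Psi^{\circ(m-k)}(\beta),y)$ is a factor of $P(\alpha(m),y)$ of degree $\kappa$. Its coefficients lie in any number field over which $Q$, $\Psi$, and $\beta$ are defined.

For (b), let $S$ be the set in question. Sparseness is not affected by dropping finitely many terms of the orbit, so we may use the notation of Section~\ref{sec:Runge}. Let $s$ be given by Theorem~\ref{thm:independence}.

For each residue class $\cA$ modulo $q$, Lemma~\ref{lem:field} gives a factorization
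$$P=\prod_{\nu=1}^{\delta}(y-y_\nu),\qquad y_\nu\in\cH.$$
For $I\subseteq\{1,\ldots,\delta\}$ with $|I|=\kappa$, put $Q_I=\prod_{\nu\in I}(y-y_\nu)$. Let $\cC$ be the set of coefficients of all the $Q_I$. If $m\in S\cap\cA$ is large, then for some $I$ all coefficients of $Q_I$ take values in $K$ at $m$. Let $\Delta$ be the largest of the constants that Proposition~\ref{prop:Runge} gives for the $q$ residue classes. Choose $N\in\N$ with $2^N>\Delta$, and put $q'=q(k+s)$.

We claim that, for each $L$, only finitely many intervals $[m,m+L]$ contain more than $q'N$ elements of $S$. Suppose that this fails for some $L$. Each such interval contains $N+1$ elements of $S$ that are congruent modulo $q'$. By the pigeonhole principle, there are a class $\cA$, multiples $0<L_1<\cdots<L_N\leq L$ of $q'$, and sets $I_1,\ldots,I_N$ of size $\kappa$ with the following property: for infinitely many $m\in\cA$, all coefficients of the shifted polynomials
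$$Q_{I_1}^{[L_1]},\ \ldots,\ Q_{I_N}^{[L_N]}$$
take values in $K$ at $m$.

Let $M_i\subset\cH$ be the field generated over $F$ by the coefficients of the first $i$ of these polynomials, with $M_0=F$. Proposition~\ref{prop:Runge} gives $[M_N:F]\leq\Delta$.

By \eqref{eq:shift}, the polynomial $Q_{I_i}^{[L_i]}$ is a factor of $P_{L_i}$ of degree $\kappa$, and it is defined over $M_i$. We have $L_i\geq k+s$, and $k\leq L_j\leq L_i-s$ for $1\leq j<i$. So $M_{i-1}$ is contained in the splitting field of $P_k\cdots P_{L_i-s}$ inside $\cH$. By Theorem~\ref{thm:independence}, $P_{L_i}$ has no factor of degree $\kappa$ over $M_{i-1}$. Hence $M_i\neq M_{i-1}$ for $1\leq i\leq N$, and
$$[M_N:F]\geq2^N>\Delta.$$
This contradiction proves the claim, so $S$ is sparse. \qed

\section{Proofs of Theorem~\ref{thm:HIT} and Theorem~\ref{thm:Pisot}}\label{sec:proof main}

\subsection{Real orbits are non-resonant}
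Suppose that the $f_i$ have real algebraic coefficients, that $\alpha$ has real algebraic coordinates, and that $|\alpha_i(m)|\to\infty$ for every $i$. If $\lambda$ is the leading coefficient of $\phi_i$, then $\lambda^{d-1}$ and the coefficients of $\phi_i/\lambda$ are real. So for large $m$, the value $\phi_i(\alpha_i(m))$ is a root of unity times a positive real number. Such numbers form a group, whose elements of absolute value $1$ are roots of unity. Hence the orbit is non-resonant.

Under the hypotheses of Theorem~\ref{thm:HIT}, Zariski density shows that no $\alpha_i$ is preperiodic under $f_i$. The integers $\alpha_i(m)$, $m\geq0$, are then pairwise distinct, and $|\alpha_i(m)|\to\infty$. So Theorem~\ref{thm:factors} applies.

\subsection{Proof of Theorem~\ref{thm:HIT}}
Assume (a). By Theorem~\ref{thm:factors}(b) for $\kappa=1,\ldots,\delta-1$, the set of $m$ for which $P(\alpha(m),y)$ is reducible over $K$ is a finite union of sparse sets. This gives (c), and (c) clearly implies (b). If (a) fails, then Theorem~\ref{thm:factors}(a) gives a number field $K\supseteq K_0$ over which $P(\alpha(m),y)$ is reducible for all $m\geq k$, so (b) fails. \qed

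\subsection{Proof of Theorem~\ref{thm:Pisot}}
Write $R=R_1/R_2$ with polynomials $R_1,R_2$, and put $P=y^\delta-R_1R_2^{\delta-1}$. Condition (a) says that $P(\Phi^{\circ k}(\rho(t)),y)$ has a linear factor over $\Qbar(t_1,\ldots,t_n)$. By Lemma~\ref{lem:nonzero}, we have $R_2(\alpha(m))\neq0$ for all large $m$. For such $m$, and any number field $K$ containing the coefficients of $R_1$ and $R_2$, the value $R(\alpha(m))$ is a $\delta$-th power in $K$ exactly when $P(\alpha(m),y)$ has a linear factor over $K$.

Now apply Theorem~\ref{thm:factors} with $\kappa=1$. Its first part shows that (a) implies (b), and its second part shows that (c) implies (a). Finally, (b) implies (c) because a cofinite subset of $\N_0$ is not sparse. \qed

\end{document}
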